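\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hD}{\widehat{\Delta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Sharp bounds on omitted variable bias in hierarchical difference-in-differences models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hierarchical difference-in-differences (HDiD) model estimates the effect of a group-level treatment when subjects cannot be followed over time. Normington, Lock, Murray and Carlin gave a formula for its omitted variable bias that treats all variances as known and grows linearly with the omitted coefficients. We study the posterior mean when the group-level variances are unknown. We prove that its bias differs from that of ordinary least squares on the group differences by at most an explicit constant, whatever the omitted variables are. The bound holds in finite samples, for arbitrary group sizes and adjustment sets. We then obtain the bias in closed form, with an error that is uniform over all confounders, and deduce that the constant is asymptotically sharp. Boundedness persists when a common subject-level variance is also estimated from sufficiently large groups, but it can fail when every group has its own variance. Finally, we give necessary and sufficient conditions on the adjustment sets for unbiased estimation. These conditions account for the published simulations and show that two proposed adjustment rules are biased.
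\end{abstract}

\section{Introduction}
\subsection{Difference-in-differences models}
A difference-in-differences (DiD) analysis relates the change in an outcome to the treatment received between two timepoints. A \textit{static confounder} affects the treatment and shifts the outcome equally at both timepoints, so it cancels from the change. A \textit{dynamic confounder} affects the change itself and must be adjusted for. Protection against static confounders is the main reason to use the design. A hierarchical analysis can lose that protection, because it shrinks each group's baseline toward a regression that may be misspecified. This paper determines how much of the protection can be lost.

\subsection{Covariate adjustment and omitted variable bias}
For least squares, Cinelli and Hazlett \cite{CH} bound omitted variable bias in terms of the strength of the confounder. Strezhnev \cite{Str} treats clustered assignment, and Wang et al.\ \cite{WSCC} develop a nonparametric theory for DiD. These results concern the gap between the causal effect and the estimand defined by the observed covariates. Shpitser et al.\ \cite{SVR} and, for DiD, Rodrigues and Hatfield \cite{RH} study the adjustment sets that close this gap. Our subject is the additional bias caused by hierarchical shrinkage, which can be present when there is no gap at all.

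For mixed models, Mundlak \cite{Mun} shows that adding group means of the regressors recovers the fixed effects estimator, and Baltagi and Liu \cite{BL} show that this can fail under serial correlation. Lee and Li \cite{LL} establish the robustness of fixed effects models to static confounding in longitudinal cluster designs. Closer to our question, Li et al.\ \cite{LLPR} derive the limiting bias of a random intercept model with equal cluster sizes. Their formula is for a given confounder and is expressed through the limits of the variance estimates. Kline \cite{Kli} estimates the variance of local, exchangeable specification errors and uses it to correct moment estimators. We are not aware of an earlier finite-sample bound on the shrinkage bias of a mixed-model coefficient that holds uniformly over confounders of unrestricted size.

\subsection{Hierarchical difference-in-differences models}
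Normington et al.\ \cite{NLMC} consider groups $j=1,\dots,J$, with $n_j^{(0)}$ subjects observed before treatment and $n_j^{(1)}$ unmatched subjects observed afterwards. Their model is
\begin{equation}\label{eq:model}
\begin{aligned}
Y_{ja}^{(0)}&\sim N(\mu_j,\widetilde\sigma_j^2), &\qquad Y_{ja}^{(1)}&\sim N(\mu_j+\mu_j^{\rm diff},\sigma_j^2),\\
\mu&\sim N(Z_0\gamma_0,\theta_0I), & \mu^{\rm diff}&\sim N(Z_1\gamma_1,\theta_1I),
\end{aligned}
\end{equation}
with independent errors at both levels. The second line consists of the \textit{baseline model} and the \textit{change model}. The treatment $T$ is a column of $Z_1$, and its coefficient $\Delta$ is the effect of interest. The treatment may also be a column of $Z_0$.

Theorem 1 of \cite{NLMC} assumes a flat prior on the coefficients and a known covariance matrix $\Sigma$ for the data. If $F$ is the subject-level design matrix and $o$ is the omitted part of the mean, it gives the bias as $(F^\top\Sigma^{-1}F)^{-1}F^\top\Sigma^{-1}o$. The authors note that the coordinate belonging to $\Delta$ is hard to isolate, and they turn to simulation to decide which adjustment sets remove the bias. Being linear in $o$, their formula places no limit on the damage that a static confounder can do.

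\subsection{Our contribution}
We remove the assumption that $\theta_0$ and $\theta_1$ are known, and the conclusion changes. A strong omitted variable inflates the posterior for these variances, which weakens the shrinkage that transmits the bias. Section~\ref{sec:bias} turns this observation into a finite-sample bound (Theorem~\ref{thm:bound}), computes the bias and its worst case (Theorem~\ref{thm:sharp}), and examines unknown subject-level variances (Theorem~\ref{thm:sigma}). Section~\ref{sec:adjust} characterizes valid adjustment for fixed covariates (Theorem~\ref{thm:fixed}) and Gaussian covariates (Theorem~\ref{thm:gauss}). Section~\ref{sec:sim} compares the results with the simulations in \cite{NLMC}, and Section~\ref{sec:end} describes what remains open. The proofs are in the appendices.

Several of our tools are classical. We use error contrasts as in Harville \cite{Har} and write a posterior mean as the gradient of a log marginal density as in Brown \cite{Bro}. The inequality behind Theorem~\ref{thm:bound} adapts Stein's argument for superharmonic priors \cite{Ste}. The reflections in Section~\ref{sec:adjust} extend the symmetry arguments of Kakwani \cite{Kak} and Kackar and Harville \cite{KH} to misspecified means.

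\section{Omitted variable bias in hierarchical difference-in-differences models}\label{sec:bias}
\subsection{Data generation and notation}
We assume that the data follow the first line of \eqref{eq:model} with independent
\[
\mu\sim N(m_0,\tau_0^2I),\qquad \mu^{\rm diff}\sim N(m_1,\tau_1^2I),\qquad \tau_0,\tau_1>0 .
\]
The vectors $m_0,m_1\in\mathbb R^J$ are arbitrary, so they cover any number of omitted variables acting in any form. We say that confounding is \textit{static} if $m_1=Z_1\gamma_1$, with $m_0$ unrestricted.

Let $y$ be the vector of pre-treatment sample means and $d$ the vector of post-minus-pre differences in sample means. Their sampling covariance is
\[
\Omega=\begin{bmatrix}S_0&-S_0\\-S_0&S_1\end{bmatrix},\qquad S_0=\diag\big(\widetilde\sigma_j^2/n_j^{(0)}\big),\qquad S_1=S_0+\diag\big(\sigma_j^2/n_j^{(1)}\big).
\]
We treat $\Omega$ as known unless stated otherwise. The design is \textit{balanced} if $S_0=s_0I$ and $S_1=s_1I$.

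The index $i\in\{0,1\}$ always refers to the baseline or change model. Let $Z_i$ have full column rank, let $P_i$ project onto its column space $\col(Z_i)$, and let $M_i=I-P_i$ have rank $k_i\geq1$. Write $\ell^\top d$ for the coefficient of $T$ in the least squares regression of $d$ on $Z_1$, so that $\ell\in\col(Z_1)$. Define
\[
\Delta_s=\ell^\top m_1,\qquad H_i=\|M_iS_i\ell\| .
\]
Then $\Delta_s-\Delta$ is the ordinary omitted variable bias, which is zero under static confounding. The numbers $H_0,H_1$ depend only on the design and on $\Omega$.

As in Theorem 1 of \cite{NLMC}, the coefficients have flat priors. The variances $\theta_i$ have independent priors $\pi_i$ on $[0,\infty)$ with
\begin{equation}\label{eq:proper}
0<\int(1+t)^{-k_i/2}\,\pi_i(dt)<\infty .
\end{equation}
This admits every proper prior, including point masses, and admits the flat prior if $k_i\ge3$. It excludes the prior $1/t$, for which the posterior is improper \cite{HC}. We write $\langle\cdot\rangle$ for the posterior average over $\theta=(\theta_0,\theta_1)$ and $\E$ for expectation over the data. The estimator is $\hD=\langle\hD_\theta\rangle$, where $\hD_\theta$ is the posterior mean of $\Delta$ given $\theta$.

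\subsection{Isolating the treatment effect}
Choose $J\times k_i$ matrices $N_i$ with orthonormal columns and $N_iN_i^\top=M_i$. Put $N=\diag(N_0,N_1)$ and
\[
x=\begin{bmatrix}N_0^\top y\\N_1^\top d\end{bmatrix},\quad h=\begin{bmatrix}-N_0^\top S_0\ell\\N_1^\top S_1\ell\end{bmatrix},\quad \Xi=N^\top\Omega N,\quad D_\theta=\diag(\theta_0I_{k_0},\theta_1I_{k_1}),\quad \Sigma_\theta=D_\theta+\Xi .
\]
Subscripts $0$ and $1$ on these objects denote blocks, so $\|h_i\|=H_i$. The true covariance of $x$ is $\Sigma_*=\Sigma_{(\tau_0^2,\tau_1^2)}$.

\begin{lemma}\label{lem:rep}
Let $L(\theta)$ be the $N(0,\Sigma_\theta)$ density at $x$, and let $p(x)=\int L\,d\pi_0\,d\pi_1$. The posterior of $\theta$ is proportional to $L\,d\pi_0\,d\pi_1$, and
\begin{equation}\label{eq:rep}
\hD_\theta=\ell^\top d-h^\top\Sigma_\theta^{-1}x,\qquad \hD=\ell^\top d+h^\top\nabla\log p(x).
\end{equation}
In a balanced design, with $\rho_i=s_0/(\theta_i+s_i)$,
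\begin{equation}\label{eq:bal}
\hD_\theta=\ell^\top d+\rho_0\,\ell^\top(I-\rho_0\rho_1P_0P_1)^{-1}(M_0y-\rho_1P_0M_1d).
\end{equation}
\end{lemma}

This is standard linear model algebra, recorded in Appendix~\ref{app:bound}. Replacing $(y,d)$ by $(m_0,m_1)$ gives the mean of $\hD_\theta$. For example, in a balanced design with $\col(Z_0)\subseteq\col(Z_1)$,
\begin{equation}\label{eq:nested}
\E\hD_\theta=\Delta_s+\frac{s_0}{\theta_0+s_0}\,\ell^\top M_0m_0 .
\end{equation}
With known variances, the shrinkage bias is thus either identically zero or unbounded.

\subsection{A bound that holds for every confounder}
\begin{theorem}\label{thm:bound}
For each $i$ with $H_i\neq0$, suppose that $\pi_i$ has a density such that $e^{K_it}\pi_i(t)$ is nondecreasing for some $K_i\ge0$. Let
\[
\mathcal I_i=\tr(\Sigma_*^{-1})_{ii}\le\frac{k_i}{\tau_i^2},\qquad B=\sum_{i:\,H_i\neq0}H_i\Big(\frac{\mathcal I_i}{4}+2K_i\Big)^{1/2}.
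\]
Then for all $m_0,m_1\in\mathbb R^J$,
\[
|\E\hD-\Delta_s|\le B,\qquad \big\{\E(\hD-\Delta_s)^2\big\}^{1/2}\le\Var(\ell^\top d)^{1/2}+B .
\]
In particular, with flat priors on $\theta_0$ and $\theta_1$,
\begin{equation}\label{eq:main}
\sup_{m_0,m_1}|\E\hD-\Delta_s|\le\frac{H_0\sqrt{k_0}}{2\tau_0}+\frac{H_1\sqrt{k_1}}{2\tau_1}.
\end{equation}
\end{theorem}

Appendix~\ref{app:bound} contains the proof. The inverse-gamma prior with shape $a$ and scale $b$ satisfies the hypothesis with $K=(a+1)^2/(4b)$. In a balanced design $H_1=0$, so the prior on $\theta_1$ is arbitrary. If the group sizes are of order $n$ and $\|\ell\|$ has its usual order $J^{-1/2}$, then $B=O(1/n)$.

The proof also shows that \eqref{eq:main} needs no distributional assumption on the subject-level errors, beyond mean zero and independence from the group effects. The matrix $\Omega$ may then be misspecified. It may also be estimated from within-group deviations and plugged in, in which case $H_i$ is replaced by $\E H_i$.

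\subsection{The bias in closed form and its worst case}
Let $\epsilon$ be the largest eigenvalue of $\Omega$ and $\chi$ its condition number. For comparable variances and group sizes of order $n$, we have $\epsilon=O(1/n)$ and $\chi=O(1)$. In this subsection the priors have positive, continuously differentiable densities with
\begin{equation}\label{eq:prior}
\sup_{t>0}\Big|\frac{t\pi_i'(t)}{\pi_i(t)}\Big|\le\Gamma,\qquad\int_0^\epsilon\pi_i(t)\,dt\le\Gamma'\epsilon\,\pi_i(\epsilon).
\end{equation}
The flat prior has $(\Gamma,\Gamma')=(0,1)$. The flat prior on $\sqrt{\theta_i}$ has $(1/2,2)$, and a half-Cauchy prior on $\sqrt{\theta_i}$ with scale at least $\sqrt\epsilon$ has $(3/2,4)$. Define
\[
\psi_k(\lambda)=(k-2)\int_0^1t^{k-1}e^{-\lambda(1-t^2)/2}\,dt,\qquad \kappa_k=\max_{\lambda\ge0}\sqrt\lambda\,\psi_k(\lambda).
\]
The function $\psi_k$ is the factor that appears in the bias of the James--Stein estimator \cite{JS}. It satisfies the standard inverse-moment bounds
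\begin{equation}\label{eq:psi}
\frac{k-2}{k+\lambda}\le\psi_k(\lambda)\le\frac{k-2}{k-2+\lambda},\qquad\text{so that}\qquad\frac{k-2}{2\sqrt k}\le \kappa_k\le\frac{\sqrt{k-2}}2 .
\end{equation}

\begin{theorem}\label{thm:sharp}
Assume \eqref{eq:prior} and $k_0,k_1\ge J/2\ge5$. Let $\lambda_i=\|M_im_i\|^2/\tau_i^2$ and $\tau_-=\min(\tau_0,\tau_1)$. Then for all $m_0,m_1\in\mathbb R^J$,
\begin{equation}\label{eq:closed}
\E\hD=\Delta_s+\frac{\psi_{k_0}(\lambda_0)}{\tau_0^2}\,\ell^\top S_0M_0m_0-\frac{\psi_{k_1}(\lambda_1)}{\tau_1^2}\,\ell^\top S_1M_1m_1+R,
\end{equation}
where, for a constant $c$ depending only on $\chi,\Gamma,\Gamma'$,
\[
|R|\le\bar R:=c\,(H_0+H_1)\frac{\sqrt J}{\tau_-}\Big(\frac\Gamma J+\frac{\epsilon}{\tau_-^2}\Big).
\]
Consequently, the largest absolute bias under static confounding is within $\bar R$ of $\kappa_{k_0}H_0/\tau_0$, and
\[
\Big|\sup_{m_0,m_1}|\E\hD-\Delta_s|-\frac{\kappa_{k_0}H_0}{\tau_0}-\frac{\kappa_{k_1}H_1}{\tau_1}\Big|\le\bar R .
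\]
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. For fixed $\tau_0,\tau_1$ and bounded $\chi$, the theorem has three consequences.
\begin{itemize}
\item The two sides of \eqref{eq:main} agree up to a factor $1+O(1/J+\epsilon)$ in every design, balanced or not. The constant $1/2$ therefore cannot be lowered.
\item By \eqref{eq:psi}, the baseline term in \eqref{eq:closed} is close to $\ell^\top S_0M_0m_0/(\tau_0^2+\|M_0m_0\|^2/k_0)$. It rises and then falls as the confounder is scaled up. The most harmful static confounder points along $M_0S_0\ell$ and explains about half of the residual variance of the baseline means.
\item Suppose $J,n\to\infty$ with $\|\ell\|\asymp J^{-1/2}$ and $H_0\asymp\|\ell\|/n$. Static confounding is then uniformly negligible relative to the standard error of $\ell^\top d$ if and only if $J/n^2\to0$.
\end{itemize}

\subsection{Unknown subject-level variances}
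One would like boundedness to hold when every variance in \eqref{eq:model} is given a prior. The answer depends on whether the subject-level variances are pooled.

\begin{theorem}\label{thm:sigma}
Let $\theta_0$ and $\theta_1$ have flat priors, and let $\hD$ be the posterior mean over all parameters.
\begin{enumerate}
\item[(a)] Suppose all subject-level variances equal one unknown $\sigma^2$, with prior $1/\sigma^2$, and $k_0,k_1\ge J/2\ge5$. There are $n_*$ and $c$ depending only on $\chi$ such that, if the average group size is at least $n_*$,
\[
\sup_{m_0,m_1}|\E\hD-\Delta_s|\le c\sqrt J\,(H_0/\tau_0+H_1/\tau_1).
\]
Here $H_0,H_1$ are evaluated at the true variance.
\item[(b)] Suppose each of the $2J$ subject-level variances has its own prior $1/\sigma^2$. Let all group sizes equal $n\ge3$, let $J\ge n+4$, let $Z_1=T=(1,0,\dots,0)^\top$, and let the baseline model have no regressors. If $m_0=tT$ and $m_1=\Delta T$, then $(\E\hD-\Delta)/t\to1$ as $t\to\infty$.
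\end{enumerate}
\end{theorem}

Both parts are proved in Appendix~\ref{app:sharp}. The subject-level priors in (b) are those of the samplers in \cite{NLMC}. They give each sample mean a Student $t$ likelihood, and the outlier rejection described by O'Hagan \cite{OH} takes over. The posterior discards the treated group's pre-treatment data and attributes its whole baseline difference to the treatment.

\section{Covariate adjustment}\label{sec:adjust}
\subsection{Fixed covariates}
We now ask when the shrinkage bias is exactly zero. Call $\hD$ \textit{protected} if $\E\hD=\Delta$ under every static confounder. Let $\ell_t^\top d$ be the coefficient of $T$ in the weighted regression of $d$ on $Z_1$ with weight matrix $(tI+S_1)^{-1}$.

\begin{theorem}\label{thm:fixed}
\begin{enumerate}
\item[(a)] The estimator is protected for all priors satisfying \eqref{eq:proper} if and only if $S_0\ell_t\in\col(Z_0)$ for all $t\ge0$.
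\item[(b)] Suppose $H_1=0$, and fix any priors satisfying \eqref{eq:proper}. The estimator is protected if and only if $H_0=0$, and then $\hD=\ell^\top d$. In a balanced design this condition is $\ell\in\col(Z_0)$.
\end{enumerate}
\end{theorem}

The proofs for this section are in Appendix~\ref{app:adjust}. The vector $\ell$ is proportional to the residual of $T$ on the other change covariates. In a balanced design the baseline model must span this residual, and including $T$ alone need not achieve that. In an unbalanced design even $Z_0=Z_1$ can fail. With an intercept and a binary treatment in both models, $H_0=0$ only if $\widetilde\sigma_j^2/n_j^{(0)}$ is constant within each arm. Adding the single covariate $S_0\ell$ to the baseline model makes $H_0=0$, which removes the baseline term of \eqref{eq:closed} for every confounder.

\subsection{Gaussian covariates}
The simulations in \cite{NLMC} average over random covariates. Suppose accordingly that the rows $(T_j,X_j)$, which include the unobserved covariates, are independent draws from a centered nonsingular Gaussian law. They are independent of the errors at both levels, and the group sizes are fixed. Let $m_{0j}$ and $m_{1j}$ be fixed linear functions of the row. Each model uses some coordinates of the row, and possibly an intercept.

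Give the linear functions of a row the covariance inner product. Let $\mathsf P_i$ project onto the span of the nonconstant regressors of model $i$, and put $u_i=m_i-\mathsf P_im_i$. Let $T^\perp$ be the population residual of $T$ on the other change covariates, and let $\bar\Delta_s=\Cov(m_1,T^\perp)/\Var(T^\perp)$. Finally, let $\mathcal K$ be the smallest subspace that contains $T^\perp$ and is invariant under $\mathsf P_0$ and $\mathsf P_1$. We call the adjustment \textit{valid} if
\begin{equation}\label{eq:valid}
\bar\Delta_s=\Delta\qquad\text{and}\qquad u_0,u_1\perp\mathcal K .
\end{equation}

\begin{theorem}\label{thm:gauss}
\begin{enumerate}
\item[(a)] If $u_0,u_1\perp\mathcal K$, then $\hD$ is symmetrically distributed about $\bar\Delta_s$. This holds for all $J$, all group sizes, and all fixed priors on the variances at both levels for which $\hD$ is defined. A valid adjustment is therefore exactly unbiased whenever $\E|\hD|<\infty$.
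\item[(b)] Suppose the adjustment is not valid. Let the design be balanced, with fixed known subject-level variances and common group size $n$, and let $\theta$ either be known or have flat priors. For every sufficiently large $n$ there is $\delta>0$ such that $\Pr(|\hD-\Delta|>\delta)\to1$ as $J\to\infty$.
\end{enumerate}
\end{theorem}

The criterion becomes explicit for the causal graph of \cite{NLMC}. There the covariates $X_q$ and an error $\eta$ are independent standard normal variables, and
\[
T=\sum_q\alpha_qX_q+\eta,\qquad m_0=\sum_q\widetilde\beta_qX_q,\qquad m_1=\Delta T+\sum_q\beta_qX_q .
\]
Let $\mathcal A=\{q:\alpha_q\ne0\}$, $\mathcal C_0=\{q\in\mathcal A:\widetilde\beta_q\ne0\}$ and $\mathcal C_1=\{q\in\mathcal A:\beta_q\ne0\}$. Let $w_0$ and $w_1$ index the covariates in the baseline and change models.

\begin{corollary}\label{cor:dag}
The adjustment is valid for all values of the nonzero coefficients if and only if $\mathcal C_1\subseteq w_1$ and one of the following holds:
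\begin{enumerate}
\item[(i)] $T$ is not in the baseline model, and $\mathcal C_0\subseteq w_0\cup w_1$;
\item[(ii)] $T$ is in the baseline model, and either $\mathcal A\cap w_1\subseteq w_0$ or $\mathcal C_0\subseteq w_0$.
\end{enumerate}
Otherwise it is invalid for almost all values of the nonzero coefficients.
\end{corollary}

\section{Comparison with published simulations}\label{sec:sim}
The simulations of \cite{NLMC} use $n=10$, unit variances and unit nonzero coefficients, with $\mathcal A=\{1,2,3,4\}$, $\mathcal C_0=\{1,2\}$ and $\mathcal C_1=\{1,3\}$. For $w_0=w_1=w$, averaging \eqref{eq:nested} over the covariates gives the known-variance bias
\[
\frac{\sum_{q\notin w}\alpha_q(\beta_q+\widetilde\beta_q/11)}{1+\sum_{q\notin w}\alpha_q^2}.
\]
The term $\widetilde\beta_q/11$ is dropped if $T$ is in the baseline model. Table~\ref{tab} compares these values with their Table A1.

\begin{table}[ht]
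\centering
\begin{tabular}{c|cc|cc}
\hline
&\multicolumn{2}{c|}{$T$ not in baseline}&\multicolumn{2}{c}{$T$ in baseline}\\
$w$&Exact&Simulated&Exact&Simulated\\ \hline\hline
$\emptyset$&$24/55\approx0.436$&0.437&$2/5$&0.400\\
$\{1\}$&$3/11\approx0.273$&0.271&$1/4$&0.250\\
$\{1,3\}$&$1/33\approx0.030$&0.031&0&$-0.001$\\
$\{1,2,3\}$&0&0.002&0&0.000\\ \hline
\end{tabular}
\caption{Known-variance bias. The simulated values are from \cite{NLMC}.}\label{tab}
\end{table}

Their Table 2 crosses eight covariate types with eight adjustment choices. Corollary~\ref{cor:dag} declares eleven of the 64 cells invalid: Choices 1, 2, 5, 6 and 7 for $X_1$, Choices 1 and 7 for $X_2$, and Choices 1, 2, 5 and 6 for $X_3$. These are exactly the cells in which they detect bias.

From that table they propose two parsimonious rules, which motivate their Sufficient and Efficient methods. With all eight covariates, the rules give $(w_0,w_1)=(\{1\},\{1,3\})$ and $(\{1,5\},\{1,3,5,7\})$. Both are invalid, with or without $T$ in the baseline model, and the conditions derived in Appendix~\ref{app:adjust} fail at their coefficient values. Adding $X_3$ to a baseline model that contains $T$ repairs both rules, although $X_3$ has no effect on the baseline. This finding concerns the stated sets, which need not be the sets that their samplers select.

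To see the effect of estimating $\theta$, take $J=50$, intercepts in both models, $T$ only in the change model, and one omitted static confounder with $\alpha=1$. The known-variance bias is $\widetilde\beta/22$. With flat priors on $\theta$ and known $\Omega$, we have $H_0=\|\ell\|/10$, $H_1=0$ and $\E\|\ell\|^2=1/94$. By \eqref{eq:main}, the absolute bias is then below $0.037$ for every $\widetilde\beta$.

\section{Conclusions and future directions}\label{sec:end}
The bias of the HDiD estimator is the ordinary omitted variable bias of the change regression plus a shrinkage term. Once the group-level variances are estimated, that term is of order $1/n$ uniformly over all confounders, and we have identified its worst case with the optimal leading constant. In practice, the results favor including $S_0\ell$ in the baseline model and either pooling the subject-level variances or estimating them from within-group variation alone.

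Our upper bound is nonasymptotic, but it is matched only up to a relative error of order $1/J+1/n$. We have not determined the exact worst case for small groups. Theorem~\ref{thm:sigma}(b) is a single counterexample, and it would be useful to know which designs keep the bias bounded under group-specific variance priors. Finally, our adjustment sets are fixed in advance, and the corresponding theory for spike-and-slab selection remains open.

\appendix
\section{The uniform bound: derivation}\label{app:bound}
In all appendices we write
\[
z=\Sigma_\theta^{-1}x,\qquad\bar z=\langle z\rangle,\qquad\Lambda_i=\tr(\Sigma_\theta^{-1})_{ii}.
\]
Since $\Xi$ is positive definite, $L$ is at most a constant multiple of $\prod_i(1+\theta_i)^{-k_i/2}$, and $\Sigma_\theta^{-1}$ is bounded uniformly in $\theta$. By \eqref{eq:proper}, $p$ is positive and bounded and may be differentiated under the integral. Thus $\bar z=-\nabla\log p$, and $\bar z$ and its derivatives grow at most polynomially in $x$. Differentiating the Gaussian density gives
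\begin{equation}\label{eq:score}
2\,\partial L/\partial\theta_i=(\|z_i\|^2-\Lambda_i)L .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
The sample means are sufficient. Let $e=(y-Z_0\gamma_0,\ d-Z_1\gamma_1)$. As the coefficients vary, $e$ ranges over the affine space $\{N^\top e=x\}$. Under flat priors its posterior given $\theta$ is therefore its Gaussian model distribution conditioned on $N^\top e=x$, and the integrated likelihood is proportional to $L(\theta)$. We have $\Delta=\ell^\top d-\ell^\top e_1$. Because $N_1^\top\ell=0$, the model covariance of $N^\top e$ with $\ell^\top e_1$ equals $h$ for every $\theta$. Gaussian conditioning gives the first formula in \eqref{eq:rep}, and averaging gives the second.

In a balanced design, the normal equations for the fitted residuals are $P_0(\hat e_0+\rho_1\hat e_1)=0$ and $P_1(\hat e_1+\rho_0\hat e_0)=0$. Hence
\[
\hat e_0=M_0y-\rho_1P_0\hat e_1,\qquad \hat e_1=M_1d-\rho_0P_1\hat e_0,\qquad \hD_\theta=\ell^\top d+\rho_0\ell^\top\hat e_0 .
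\]
Since $\rho_0\rho_1\le s_0/s_1<1$, we can solve for $\hat e_0$ and obtain \eqref{eq:bal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Fix $i$ with $H_i\ne0$. The hypothesis gives $\pi_i(t-\delta)\le e^{K_i\delta}\pi_i(t)$ for $0<\delta<t$. Regarding $L$ as a function of $\theta_i=t$ alone, we get
\[
\int_0^\infty L(t+\delta)\pi_i(t)\,dt\le e^{K_i\delta}\int_0^\infty L(t)\pi_i(t)\,dt .
\]
Equality holds at $\delta=0$. We may differentiate there, because $\partial\log L/\partial\theta_i$ is bounded for fixed $x$. Integrating over the other variance and using \eqref{eq:score} yields $\langle\|z_i\|^2\rangle\le\langle\Lambda_i\rangle+2K_i$. The divergence of $\bar z_i$ with respect to $x_i$ therefore satisfies
\begin{equation}\label{eq:div}
\operatorname{div}_i\bar z_i=\langle\Lambda_i\rangle-\langle\|z_i\|^2\rangle+\|\bar z_i\|^2\ge\|\bar z_i\|^2-2K_i .
\end{equation}
Let $v=\Sigma_*^{-1}(x-\E x)$, so that $\E v=0$ and $\E\|v_i\|^2=\mathcal I_i$. Gaussian integration by parts gives $\E\operatorname{div}_i\bar z_i=\E\,v_i^\top\bar z_i$. Taking expectations in \eqref{eq:div} and completing the square,
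\begin{equation}\label{eq:key}
\E\|\bar z_i-v_i/2\|^2\le\mathcal I_i/4+2K_i .
\end{equation}
The right side does not involve $\E x$. Now write
\[
\hD-\Delta_s=\big(\ell^\top d-\Delta_s-h^\top v/2\big)-h^\top(\bar z-v/2).
\]
By \eqref{eq:key}, the last term has root mean square at most $B$. The first term has mean zero. Since $\Cov(x,\ell^\top d)=h$, its variance is $\Var(\ell^\top d)-\frac34h^\top\Sigma_*^{-1}h$. Both inequalities follow.

For the extension stated after the theorem, condition on all subject-level errors. The working matrix $\Omega$ is then fixed, and $x$ is Gaussian with covariance $D_{(\tau_0^2,\tau_1^2)}$. The argument for \eqref{eq:key} applies conditionally, with $\mathcal I_i=k_i/\tau_i^2$. It bounds the conditional mean of $h^\top\bar z$, and averaging over the errors gives \eqref{eq:main}.
\end{proof}

\section{The worst case and subject-level variances: derivations}\label{app:sharp}
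In the next proof, $c$ denotes constants that depend only on $\chi,\Gamma,\Gamma'$. Put $\vartheta_i=\theta_i+\epsilon$. The eigenvalues of $\Xi$ lie in $[\epsilon/\chi,\epsilon]$, so
\begin{equation}\label{eq:sandwich}
\chi^{-1}D_\vartheta\preceq\Sigma_\theta\preceq D_\vartheta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textit{Step 1: posterior moments.} Let $Q=x^\top\Sigma_\theta^{-1}x=z^\top\Sigma_\theta z$. If $\theta_i'\in[2\vartheta_i,4\vartheta_i]$ for both $i$, then $2\Sigma_\theta\preceq\Sigma_{\theta'}\preceq5\chi\Sigma_\theta$, and so
\[
e^{Q/4}L(\theta)\le(5\chi)^JL(\theta').
\]
Average over $\theta'$ uniformly in this rectangle and integrate over the prior of $\theta$. By Fubini's theorem, the value $\theta_i'=u$ receives weight at most
\[
\frac2u\,\pi_i\big(\{t>0:u/4\le t+\epsilon\le u/2\}\big)\le c\,\pi_i(u).
\]
The inequality follows from \eqref{eq:prior}: the set is empty if $u<2\epsilon$, lies in $(0,3\epsilon]$ if $2\epsilon\le u<8\epsilon$, and lies in $[u/8,u/2]$ otherwise. Hence $\langle e^{Q/4}\rangle\le c(5\chi)^J$. Integrating the tail bound from Markov's inequality gives $\langle Q^2\rangle\le cJ^2$ for every $x$.

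By \eqref{eq:sandwich}, we have $1/\vartheta_i\le Q/\|x_i\|^2$, $\|z_i\|^2\le\chi Q/\vartheta_i$ and $\Lambda_i\le\chi J/\vartheta_i$. Therefore
\begin{equation}\label{eq:moments}
\langle Q\rangle\le cJ,\qquad\big\langle\|z_i\|^2+\Lambda_i\big\rangle\le cJ^2/\|x_i\|^2 .
\end{equation}

\textit{Step 2: comparison with James--Stein shrinkage.} Multiply \eqref{eq:score} by $\theta_i$ and integrate by parts against the prior:
\[
\big\langle\theta_i(\|z_i\|^2-\Lambda_i)\big\rangle=-2-2\big\langle\theta_i\pi_i'(\theta_i)/\pi_i(\theta_i)\big\rangle .
\]
The boundary terms vanish by \eqref{eq:proper}, because $t\pi_i(t)\le c\int_t^{2t}\pi_i$. From $k_i/\vartheta_i\le\Lambda_i\le k_i/\theta_i$ we get $0\le k_i-\theta_i\Lambda_i\le\epsilon\Lambda_i$. Thus
\begin{equation}\label{eq:radial}
\big|\langle\theta_i\|z_i\|^2\rangle-(k_i-2)\big|\le2\Gamma+\epsilon\langle\Lambda_i\rangle .
\end{equation}
Let $f(a)=a/\|a\|^2$. Squaring both sides verifies the identity
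\[
\big\|z_i-\theta_i\|z_i\|^2f(x_i)\big\|=\frac{\|z_i\|\,\|x_i-\theta_iz_i\|}{\|x_i\|}.
\]
Since $x_i-\theta_iz_i=(\Xi z)_i$, this is at most $\epsilon\|z\|^2/\|x_i\|$. Averaging over the posterior and using \eqref{eq:moments} and \eqref{eq:radial},
\begin{equation}\label{eq:path}
\|\bar z_i-(k_i-2)f(x_i)\|\le\frac{2\Gamma+c\,\epsilon J^2(\|x_0\|^{-2}+\|x_1\|^{-2})}{\|x_i\|}.
\end{equation}

\textit{Step 3: expectations.} Write $x_i=x_i^\circ+\xi$, where $x_i^\circ\sim N(N_i^\top m_i,\tau_i^2I)$ and $\xi\sim N(0,\Xi_{ii})$ are independent. A noncentral chi-squared variable is stochastically larger than a central one. Conditioning on $\xi$ therefore gives, for $0\le t\le1$ and every $m_i$,
\begin{equation}\label{eq:neg}
\E\|x_i^\circ+\sqrt t\,\xi\|^{-4}\le\frac{1}{\tau_i^4(k_i-2)(k_i-4)}\le\frac{c}{J^2\tau_-^4}.
\end{equation}
By H\"older's inequality, the right side of \eqref{eq:path} has mean at most $c(\sqrt J/\tau_-)(\Gamma/J+\epsilon/\tau_-^2)$.

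Next we replace $x_i$ by $x_i^\circ$. For a unit vector $e$ we have $\|\partial_e^2f(a)\|\le14\|a\|^{-3}$, and in dimension at least five these locally integrable functions are the weak derivatives of $f$. If $(\omega_r,e_r)$ are the eigenpairs of $\Xi_{ii}$, the heat equation gives
\[
\frac{d}{dt}\E f(x_i^\circ+\sqrt t\,\xi)=\frac12\sum_r\omega_r\,\E\,\partial_{e_r}^2f(x_i^\circ+\sqrt t\,\xi).
\]
Since $\sum_r\omega_r\le\epsilon J$, \eqref{eq:neg} implies $(k_i-2)\|\E f(x_i)-\E f(x_i^\circ)\|\le c\,\epsilon\sqrt J/\tau_-^3$.

Finally, write $\|a\|^{-2}=\int_0^\infty e^{-u\|a\|^2}du$, evaluate the Gaussian integral, and substitute $t=(1+2u\tau_i^2)^{-1/2}$. This gives
\[
(k_i-2)\,\E f(x_i^\circ)=\psi_{k_i}(\lambda_i)\,N_i^\top m_i/\tau_i^2 .
\]
Inserting these estimates in $\E\hD=\Delta_s-\sum_ih_i^\top\E\bar z_i$ proves \eqref{eq:closed}.

\textit{Step 4: the worst case.} By the Cauchy--Schwarz inequality, the term of \eqref{eq:closed} involving $m_i$ has absolute value at most $H_i\sqrt{\lambda_i}\,\psi_{k_i}(\lambda_i)/\tau_i$. Equality holds, with either sign, when $M_im_i$ is parallel to $M_iS_i\ell$. The two terms can be maximized separately, and the second vanishes under static confounding. This proves the remaining claims.

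For completeness we verify \eqref{eq:psi}. The lower bound follows from $e^{-\lambda(1-t^2)/2}\ge t^\lambda$. The upper bound follows from $t^{k-3}\ge t^{k-1}$ and
\[
\int_0^1\{(k-2)t^{k-3}+\lambda t^{k-1}\}e^{-\lambda(1-t^2)/2}\,dt=1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
(a) The condition number $\chi$ does not depend on $\sigma^2$, and flat priors satisfy \eqref{eq:prior} for every $\epsilon$. Hence \eqref{eq:moments} holds conditionally on $\sigma^2$, with constants depending only on $\chi$. In particular $\|\bar z_i\|\le cJ/\|x_i\|$, and
\[
\frac{\partial\log p}{\partial\log\sigma^2}=\tfrac12\big\langle z^\top\Xi z-\tr(\Sigma_\theta^{-1}\Xi)\big\rangle\le\tfrac12\langle Q\rangle\le c_1J .
\]
Let $W$ be the pooled within-group sum of squares, with $\nu=\sum_j(n_j^{(0)}+n_j^{(1)}-2)$ degrees of freedom. Choose $n_*$ so that $\nu\ge4c_1J+4$. The posterior density of $\sigma^2$ is proportional to $(\sigma^2)^{-\nu/2-1}e^{-W/(2\sigma^2)}p$. This is a nonincreasing function times the inverse-gamma density with shape $\nu/2-c_1J$ and scale $W/2$. Its mean is therefore at most $W/(\nu-2c_1J-2)\le2W/\nu$.

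The vector $h$ is proportional to $\sigma^2$. With $\sigma_*^2$ the true variance, it follows that
\[
|\hD-\ell^\top d|\le\frac{2W}{\nu\sigma_*^2}\sum_i\frac{cJH_i}{\|x_i\|}.
\]
Now $W$ is independent of $x$ and has mean $\nu\sigma_*^2$, so \eqref{eq:neg} gives the result.

(b) Write $a_j=\widetilde\sigma_j^2/n$ and $b_j=\sigma_j^2/n$. In this design $x=(y,d_2,\dots,d_J)$, and \eqref{eq:rep} gives $\hD=d_1+(1-g)y_1$. Here $g\in[0,1]$ is the posterior mean of $\theta_0/(\theta_0+a_1)$. Hold all errors fixed and let $t\to\infty$, so that only $y_1$ changes and $y_1/t\to1$. By dominated convergence it suffices to show that $g\to0$ almost surely. Constants below may depend on the errors, but not on $t$.

The within-group deviations give each $a_j$ and $b_j$ an inverse-gamma factor with shape $(n-1)/2$. For $j\ge2$, the model covariance of $(y_j,d_j)$ has determinant at least $(\theta_0+a_j)(\theta_1+b_j)$. After integrating out $a_j$ and $b_j$, group $j$ thus contributes at most $c(1+\theta_0)^{-1/2}(1+\theta_1)^{-1/2}$. Integrating out $\theta_1$ leaves a positive factor $G(\theta_0)\le c(1+\theta_0)^{-(J-1)/2}$. Since $J\ge n+4$, we have $\int(1+\theta_0)^{n/2}G(\theta_0)\,d\theta_0<\infty$. The posterior density of $(\theta_0,a)$, with $a=a_1$, is proportional to
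\[
G(\theta_0)\,a^{-(n+1)/2}e^{-c_2/a}\,(\theta_0+a)^{-1/2}\exp\Big\{-\frac{y_1^2}{2(\theta_0+a)}\Big\},\qquad c_2>0 .
\]
Substituting $a=y_1^2u$ and applying Fatou's lemma shows that its integral is at least $c\,y_1^{-n}$ for large $t$. By the inequality $e^{-r}\le c\,r^{-(n+1)/2}$, its integral against $\theta_0/(\theta_0+a)$ is at most
\[
c\,y_1^{-n-1}\iint G(\theta_0)\,a^{-(n+1)/2}e^{-c_2/a}\,\theta_0(\theta_0+a)^{(n-2)/2}\,da\,d\theta_0 .
\]
The double integral is finite, so $g=O(1/y_1)$.
\end{proof}

\section{The adjustment criteria: derivations}\label{app:adjust}
\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Under static confounding $\E x=(a,0)$, where $a\in\mathbb R^{k_0}$ is arbitrary, and the bias is $-\E\,h^\top\bar z$.

(a) The conditioning argument of Lemma~\ref{lem:rep}, applied to $d$ alone, gives $\ell_t=\ell-N_1(tI+\Xi_{11})^{-1}h_1$. Since $\Xi_{01}=-N_0^\top S_0N_1$, the condition $S_0\ell_t\in\col(Z_0)$ is equivalent to
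\begin{equation}\label{eq:krylov}
h_0=\Xi_{01}(tI+\Xi_{11})^{-1}h_1 .
\end{equation}
For a point prior at $\theta$, protection means $(\Sigma_\theta^{-1}h)_0=0$, which is \eqref{eq:krylov} with $t=\theta_1$. This proves necessity.

Conversely, suppose \eqref{eq:krylov} holds for all $t$. Expanding in powers of $1/t$ gives $h_0=0$ and $\Xi_{01}\Xi_{11}^rh_1=0$ for all $r\ge0$. The subspace $\mathcal L=\{0\}\times\spn\{\Xi_{11}^rh_1:r\ge0\}$ then contains $h$ and is invariant under every $\Sigma_\theta$. Let $\mathcal R$ act as $-I$ on $\mathcal L$ and as $I$ on $\mathcal L^\perp$. It commutes with every $\Sigma_\theta$ and fixes $\E x$. Hence $\mathcal Rx$ has the law of $x$, while $h^\top\bar z(\mathcal Rx)=h^\top\mathcal R\bar z(x)=-h^\top\bar z(x)$. The bias is therefore zero.

(b) If $H_0=H_1=0$, then $\hD=\ell^\top d$ by \eqref{eq:rep}. Suppose $h_1=0$ and $h_0\ne0$. By \eqref{eq:rep}, the bias is the derivative in the direction $h_0$ of the finite function $\Phi(a)=\E\log p(x)$. The function $p$ is bounded, and it tends to zero at infinity by dominated convergence. Fatou's lemma gives $\Phi(th_0)\to-\infty$ as $t\to\infty$, so this derivative cannot vanish identically.
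\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
(a) The coefficients have flat priors. Subtracting $\mathsf P_im_i$ from $m_i$ therefore leaves the posterior of the variances unchanged and lowers $\hD$ by $\bar\Delta_s$. So we may assume that $m_i=u_i$ and prove symmetry about zero.

Let $\mathcal R$ act as $-I$ on $\mathcal K$ and as $I$ on $\mathcal K^\perp$. Replace each linear function $f$ of each row by $\mathcal Rf$, keeping all errors fixed. Since $\mathcal R$ is an isometry, this preserves the joint law. It fixes $u_0$ and $u_1$, and hence all outcomes. It commutes with $\mathsf P_0$ and $\mathsf P_1$, so it preserves both column spaces. The posterior of the variances and of the fitted means is thus unchanged. For $f$ in the span of the change regressors, the coefficient of $T$ is $\Cov(f,T^\perp)/\Var(T^\perp)$. In the reflected design $T^\perp$ becomes $-T^\perp$, so $\hD$ changes sign.

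(b) Let $v_r=(\mathsf P_1\mathsf P_0)^rT^\perp$. Expand the inverse in \eqref{eq:bal} as a geometric series and apply the law of large numbers to each coefficient. The coefficients are bounded by $\|\ell\|(\|y\|+\|d\|)=O_p(1)$, while $\rho_i\le1$ and $\rho_0\rho_1\le s_0/s_1<1$. So $\hD_\theta-\Delta$ converges in probability, uniformly in $\theta$, to the bounded function
\[
b(\theta)=\bar\Delta_s-\Delta+\sum_{r\ge0}\rho_0^{r+1}\rho_1^r\,\frac{\Cov(v_r,u_0)-\rho_1\Cov(\mathsf P_0v_r,u_1)}{\Var(T^\perp)} .
\]
The space $\mathcal K$ is spanned by the $v_r$ and the $\mathsf P_0v_r$. We always have $u_1\perp v_r$ and $u_0\perp\mathsf P_0v_r$. Failure of \eqref{eq:valid} therefore means that some coefficient of this series is nonzero. Each of the monomials $1,\rho_0,\rho_0\rho_1,\rho_0^2\rho_1,\dots$ divides the next, and their coefficients are bounded and do not depend on $n$. Hence there is $\rho_*>0$ such that $b$ has the strict sign of its first nonzero coefficient whenever $0<\rho_0,\rho_1\le\rho_*$. This settles the case of known $\theta$.

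For flat priors, \eqref{eq:sandwich} shows that $(2\pi)^{(k_0+k_1)/2}L$ lies between
\[
\prod_i\vartheta_i^{-k_i/2}e^{-\chi\|x_i\|^2/(2\vartheta_i)}\qquad\text{and}\qquad\chi^J\prod_i\vartheta_i^{-k_i/2}e^{-\|x_i\|^2/(2\vartheta_i)} .
\]
Here $\chi$ does not depend on $n$, and $k_i/J\to1$. Also $\|x_i\|^2/J$ converges in probability to $\tau_i^2+s_i+\Var(u_i)$, which is bounded away from zero and infinity uniformly in $n$. With probability tending to one, the integral of the lower bound over $\theta\in[1,2]^2$ is thus at least $e^{-cJ}$, with $c>0$ independent of $n$. For $q>0$ the function $\log\vartheta+q/\vartheta$ tends to infinity at both ends of $(0,\infty)$. So there is $A$, independent of $n$, for which the integral of the upper bound outside $\{\vartheta\in[1/A,A]^2\}$ is at most $e^{-2cJ}$, again with probability tending to one. The posterior therefore concentrates on this compact set. For large $n$ we have $0<\rho_i\le\rho_*$ throughout the set, so $b$ has one sign there and is bounded away from zero. Averaging over the posterior proves the claim.
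\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dag}]
Put
\[
\xi_0=\sum_{q\in w_0\setminus w_1}\alpha_qX_q,\qquad\xi_1=\sum_{q\in w_1\setminus w_0}\alpha_qX_q,\qquad\zeta=\eta+\sum_{q\notin w_0\cup w_1}\alpha_qX_q .
\]
These variables are orthogonal, $\zeta\ne0$, and $T^\perp=\xi_0+\zeta$. Their span is invariant under both projections and so contains $\mathcal K$. On this span, $\mathsf P_1$ projects onto $\spn(\xi_1,\xi_0+\zeta)$. The map $\mathsf P_0$ projects onto $\spn(\xi_0,\xi_1+\zeta)$ if $T$ is in the baseline model, and onto $\spn(\xi_0)$ otherwise.

We have $\bar\Delta_s-\Delta=\sum_{q\notin w_1}\alpha_q\beta_q/\Var(T^\perp)$, which vanishes identically if and only if $\mathcal C_1\subseteq w_1$. In that case $u_1$ involves only covariates outside $\mathcal A$, so $u_1\perp\mathcal K$. It remains to decide when $u_0\perp\mathcal K$.

Suppose $T$ is not in the baseline model. Then $\mathsf P_0T^\perp=\xi_0$ and $\mathcal K=\spn(\xi_0,\zeta)$. The condition is $\sum_{q\notin w_0\cup w_1}\alpha_q\widetilde\beta_q=0$, which holds identically exactly in case (i).

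Suppose $T$ is in the baseline model. If $\xi_1=0$, that is, if $\mathcal A\cap w_1\subseteq w_0$, then both projections fix $T^\perp$. Hence $\mathcal K=\spn(T^\perp)$ and $u_0\perp\mathcal K$. If $\xi_1\ne0$, then $\mathsf P_1\mathsf P_0T^\perp$ is a nonzero multiple of $\xi_1$ plus a multiple of $T^\perp$, and $\mathsf P_0\xi_1$ is a nonzero multiple of $\xi_1+\zeta$. So $\mathcal K=\spn(\xi_0,\xi_1,\zeta)$, and $u_0\perp\mathcal K$ is equivalent to
\[
\frac{\Cov(m_0,\xi_1)}{\Var(\xi_1)}=\frac{\Cov(m_0,\zeta)}{\Var(\zeta)} .
\]
This holds identically if and only if $\mathcal C_0\subseteq w_0$, which gives (ii). After clearing denominators, each condition is a polynomial equation in the coefficients. If it does not hold identically, it fails almost everywhere.
\end{proof}

\end{document}
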